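\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Stationary vortex knots]{\textbf{Stationary vortex knots of every type\\ in trapped Bose--Einstein condensates}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every knot and every link is formed by vortex lines of a stationary solution of the three-dimensional Gross--Pitaevskii equation with the isotropic harmonic potential. The result holds for both signs of the interaction and for every value of the mass, either without rotation or at any rational rotation frequency below the critical one. The solutions bifurcate from high eigenvalues of the quantum harmonic oscillator, whose multiplicities tend to infinity. We show that the bifurcation problem converges to the Euler--Lagrange equation of the Stein--Tomas inequality. In the fixed-point space of a dihedral group, this equation has non-degenerate solutions with many peaks on the mirror planes. The tails of the peaks can be made to interfere so that the solution vanishes on a prescribed link.

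\noindent\textbf{Keywords:} Gross--Pitaevskii equation, vortex knots, harmonic potentials, Lyapunov--Schmidt reductions, Fourier restriction.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with knotted vortex lines in a Bose--Einstein condensate confined by a harmonic trap. The question of whether a fluid can carry a knotted vortex in a steady state goes back to Kelvin. For the Euler equation, Enciso and Peralta-Salas \cite{EP12} showed that every link is formed by vortex lines of a steady flow. In a quantum fluid, the vortex lines are the zeros of the wave function. Berry \cite{Berry} found states of the hydrogen atom that vanish on torus knots, and asked whether every link occurs in a quantum bound state. Enciso, Hartley and Peralta-Salas \cite{EHP} proved that this is so for the harmonic oscillator. Their theorem describes a trapped gas without interactions.

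With interactions, the condensate obeys the nonlinear Gross--Pitaevskii (GP) equation, and the known vortex knots are transient. In simulations of a uniform condensate they reconnect and untie \cite{KKI,POB}. Long-lived torus knots were observed numerically in anisotropic harmonic traps \cite{TRK}. On the rigorous side, solutions whose vortices follow a prescribed sequence of knots and reconnections were constructed in \cite{EP21}, and thin filaments that follow a given binormal flow were obtained recently in \cite{DJMW}. Both results concern the equation without a trap and a finite interval of time. To our knowledge, it has remained open whether the GP equation in a harmonic trap has a stationary state with even one knotted vortex. We show that it has stationary states with all knots and links.

We write the GP equation in a frame that rotates about the $z$-axis with frequency $\Omega\in(-2,2)$,
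\begin{equation}\label{GP}
i\Psi_t=-\Delta\Psi+|x|^2\Psi+\sigma|\Psi|^2\Psi+i\Omega\,\partial_\theta\Psi,\qquad x\in\R^3 .
\end{equation}
Here $(\rho,\theta,z)$ are cylindrical coordinates, and the interaction is repulsive for $\sigma=1$ and attractive for $\sigma=-1$. The principal case is $\Omega=0$. A stationary state $\Psi=e^{-i\mu t}U(x)$ with chemical potential $\mu$ solves
\begin{equation}\label{stat}
\mu U=-\Delta U+|x|^2U+\sigma|U|^2U+i\Omega\,\partial_\theta U,
\end{equation}
and we look for it in the space $X:=\{U\in H^2(\R^3):\ |x|^2U\in L^2(\R^3)\}$. The mass $Q(U):=\|U\|_{L^2}^2$ is proportional to the number of atoms times the strength of the interaction.

A \emph{link} is a finite union of disjoint, oriented, smoothly embedded circles in $\R^3$. We call it a \emph{vortex link} of $U$ if $U$ vanishes on it and the vector $\nabla\re U\times\nabla\im U$ is nonzero on it and gives its orientation. Each circle is then a connected component of the zero set and a vortex of charge one.

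The nonlinear problem cannot be solved by perturbing the eigenfunctions of \cite{EHP}. These are obtained by choosing the coefficients freely in an eigenspace of large dimension. However, an eigenfunction $\phi$ can be the leading term of a family of solutions of (\ref{stat}) only if the projection of $|\phi|^2\phi$ to the eigenspace is a multiple of $\phi$. This condition consists of as many equations as there are coefficients, so the freedom is lost however weak the interaction is.

We recover this freedom by developing the method that Garc\'{\i}a-Azpeitia and Pelinovsky \cite{GP} used for planar vortex configurations. They resolved a resonance of infinite multiplicity by computing, block by block, how the cubic term splits it at a radially symmetric state. They removed the remaining zero modes by working in the fixed-point space of a dihedral group whose reflections act together with complex conjugation. They then located the vortices from the leading terms of the solution. In our problem the infinite resonance appears in the limit of large eigenvalues. The radially symmetric state concentrates at a point in this limit, and we use many copies of it as building blocks.

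Our main result is the following theorem.

\begin{theorem}\label{main}
Let $\sigma=\pm1$ and let $\Omega\in(-2,2)$ be rational. Fix $m_0\in\N$ with $m_0\Omega\in2\Z$ and denote
\[
\mu_N:=4N+3+(2-\Omega)m_0,\qquad N\in\N .
\]
For every link $\cL$, every $s\in\N$ and every $\varepsilon>0$, there exist $x_0\in\R^3$ and positive constants $a_0$, $C$, $N_0$ such that the following holds for all $N\ge N_0$.
\begin{itemize}
\item[(i)] Equation (\ref{stat}) has a smooth family of solutions $U_N(\cdot\,;a)\in X$ with
\[
\mu=\mu_N+\sigma a^2,\qquad 0<a\le \frac{a_0}{\sqrt{\log N}} .
\]
\item[(ii)] The mass satisfies $C^{-1}a^2\sqrt N\le Q(U_N(\cdot\,;a))\le Ca^2\sqrt N$. In particular, any given positive mass is attained on the family for all sufficiently large $N$.
\item[(iii)] For every member of the family there is a diffeomorphism $\Phi$ of $\R^3$ with $\|\Phi-\mathrm{id}\|_{C^s}<\varepsilon$ such that
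\[
\mu_N^{-1/2}\big(x_0+\Phi(\cL)\big)
\]
is a vortex link of $U_N(\cdot\,;a)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iv)] There is a dense $G_\delta$ set of frequencies $\Omega\in(-2,2)$, which contains all rational ones, for which (\ref{stat}) has solutions of every positive mass with vortex links of every isotopy type.
\end{itemize}
\end{theorem}

\begin{remark}
The zero set of $e^{-i\mu t}U$ does not depend on $t$. For $\Omega=0$ the knots are therefore at rest for all times, and for $\Omega\ne0$ they rotate rigidly in the laboratory frame.
\end{remark}

\begin{remark}
Without the trap, the equation $\Delta u+u=|u|^2u$ has small solutions of infinite mass, which are parameterized by solutions of the linear equation \cite{Gut}. In that problem there is no solvability condition. The difficulty described above comes from the confinement.
\end{remark}

\begin{remark}
We make no claim about dynamical stability, and the solutions have other zeros besides the prescribed link. The link lies in a region of low density, so the theorem does not describe thin filaments in the Thomas--Fermi regime.
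\end{remark}

On the technical side, we rescale (\ref{stat}) to unit wavelength and show that it converges, as $N\to\infty$, to the equation for critical points of the Stein--Tomas functional on $L^2(S^2)$. The radially symmetric solution of the limiting equation is $W(x)=\sin|x|/|x|$. It corresponds to the constant function on $S^2$, which is a local \cite{CS1} and a global \cite{Foschi} maximizer in the Stein--Tomas inequality. We glue distant copies of $W$ by the reduction method of \cite{FW,Oh}. Their phases are fixed by the symmetry. Their positions are locked by the oscillating tails, a mechanism known from the theory of soliton interactions \cite{GO}. Kronecker's theorem allows us to choose, at the same time, the phases with which all the tails arrive at a distant point. A related use of equidistributed phases appears in \cite{Bourgain}. The Bessel limit of the oscillator and the local construction of knotted solutions of the Helmholtz equation are taken from \cite{EHP}.

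Section 2 introduces the symmetries and the limiting problem, and computes the Hessian at $W$. Section 3 shows that every non-degenerate solution of the limiting problem generates branches of solutions of (\ref{stat}). Section 4 constructs the multi-peak solutions. Section 5 places the vortices on the given link.

\section{Preliminaries}

We write $r=|x|$ and $L^p_r:=L^p(\R^+,r^2dr)$. The sphere $S^2$ carries the invariant probability measure $d\omega$. The spherical harmonics $Y_{\ell,m}$ are orthonormal for this measure, and each of them is $e^{im\theta}$ times a real function. The spherical Bessel functions are denoted by $j_\ell$. Spaces of complex-valued functions are regarded as real spaces, and $\langle\cdot,\cdot\rangle$ is the real part of the $L^2$ inner product. The symbol $\lesssim$ means an inequality up to a constant factor.

\subsection{The harmonic oscillator and its dihedral symmetry}

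The operator $H_\Omega:=-\Delta+|x|^2+i\Omega\partial_\theta$ has the complete system of eigenfunctions $R_{n,\ell}(r)Y_{\ell,m}$, where $n\ge 0$, $|m|\le\ell$, and
\begin{equation}\label{laguerre}
R_{n,\ell}(r)=\left(\frac{2\,n!}{\Gamma(n+\ell+3/2)}\right)^{1/2}r^\ell L_n^{(\ell+1/2)}(r^2)\,e^{-r^2/2}
\end{equation}
is normalized in $L^2_r$. The eigenvalues are
\[
\nu=\lambda-\Omega m,\qquad \lambda:=4n+2\ell+3 .
\]
Since $\lambda\ge2|m|+3$ and $|\Omega|<2$, we have
\begin{equation}\label{nu-lambda}
\max\{3,(1-|\Omega|/2)\lambda\}\le\nu\le2\lambda .
\end{equation}
Thus $H_\Omega$ has a compact resolvent, and its powers have the same domains as those of $H_0$. In particular, its domain is $X$.

Let $G\simeq D_{2m_0}\times\Z_2$ be the group generated by the three maps that send $u(\rho,\theta,z)$ to
\begin{equation}\label{group}
-u(\rho,\theta+\pi/m_0,z),\qquad \bar u(\rho,-\theta,z),\qquad u(\rho,\theta,-z).
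\end{equation}
The first two give the dihedral action used in \cite{GP}. All three commute with $H_\Omega$ and with the cubic map $\cN(u):=|u|^2u$. A function $u=\sum u_{\ell,m}(r)Y_{\ell,m}$ lies in the fixed-point space $\Fix(G)$ if and only if the coefficients $u_{\ell,m}$ are real and vanish unless
\begin{equation}\label{blocks}
m\in m_0(2\Z+1),\qquad \ell-m\in2\Z .
\end{equation}
Because $m_0\Omega\in2\Z$, all eigenvalues of $H_\Omega$ in $\Fix(G)$ belong to $\mu_N+4\Z$. In each block $(\ell,m)$ allowed by (\ref{blocks}) the eigenvalues are simple, and $\mu_N$ is one of them if $N$ is large enough.

We call the planes through the $z$-axis with $\theta=\theta_0\in\frac{\pi}{2m_0}\Z$ the \emph{mirror planes}. If $u\in\Fix(G)$, then
\begin{equation}\label{mirror}
e^{-im_0\theta_0}u(\rho,2\theta_0-\theta,z)=\overline{e^{-im_0\theta_0}u(\rho,\theta,z)} .
\end{equation}

\subsection{The rescaled bifurcation problem}

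For $0<a\le1$, we set
\begin{equation}\label{scaling}
k:=\sqrt{\mu_N},\qquad \mu=\mu_N+\sigma a^2,\qquad U(x)=ak\,u(kx).
\end{equation}
For an eigenvalue $\nu$ of $H_\Omega$ in $\Fix(G)$, let $T_\nu$ be $k^2$ times the orthogonal projection to the space of functions $\phi(\cdot/k)$ with $\phi\in\Fix(G)$ and $H_\Omega\phi=\nu\phi$. Since $\mu$ is not such an eigenvalue, equation (\ref{stat}) in $\Fix(G)$ takes the form
\begin{equation}\label{fixed}
u=K_{N,a}\,\cN(u),\qquad K_{N,a}:=T_{\mu_N}+\sigma a^2\sum_{\nu\ne\mu_N}\frac{T_\nu}{\mu-\nu}.
\end{equation}

We study (\ref{fixed}) in the spaces $Y^p:=L^p_r(H^2(S^2))\cap\Fix(G)$ with the norms
\[
\|u\|_{Y^p}:=\Big\|\Big(\sum_{\ell,m}(1+\ell)^4|u_{\ell,m}|^2\Big)^{1/2}\Big\|_{L^p_r}.
\]
The space $H^2(S^2)$ is an algebra of bounded functions. Hence $Y^p\subset L^p(\R^3)$ and $\cN:Y^4\to Y^{4/3}$ is smooth. If an operator $K$ acts on each block separately, by operators $K_{\ell,m}$, then
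\begin{equation}\label{diagonal}
\|K\|_{Y^{4/3}\to Y^4}\le\sup_{\ell,m}\|K_{\ell,m}\|_{L^{4/3}_r\to L^4_r}.
\end{equation}
This follows from Minkowski's inequality, which gives the embeddings $L^{4/3}_r(\ell^2)\subset\ell^2(L^{4/3}_r)$ and $\ell^2(L^4_r)\subset L^4_r(\ell^2)$ with norm one.

\subsection{The limiting problem and its radially symmetric solution}

The Fourier extension operator
\[
(Ef)(x):=\int_{S^2}f(\omega)e^{ix\cdot\omega}\,d\omega,\qquad EY_{\ell,m}=i^\ell j_\ell(r)Y_{\ell,m},
\]
produces solutions of the Helmholtz equation $\Delta u+u=0$. The Stein--Tomas theorem \cite[Chapter IX]{Stein} states that
\begin{equation}\label{ST}
\|Ef\|_{L^4(\R^3)}\lesssim\|f\|_{L^2(S^2)} .
\end{equation}
The adjoint $E^*:L^{4/3}(\R^3)\to L^2(S^2)$ is therefore bounded. The limit of $K_{N,a}$ will be
\begin{equation}\label{Kinfty}
K_\infty F:=\pi^{-2}EE^*F=\pi^{-2}\,W*F,\qquad W(x):=(E1)(x)=\frac{\sin|x|}{|x|}.
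\end{equation}
In the block $(\ell,m)$, this operator equals $\frac4\pi\langle j_\ell,\cdot\rangle_{L^2_r}\,j_\ell$.

Solutions of $u=K_\infty\cN(u)$ are the functions $u=Ef$, where $f$ is a critical point of
\[
\cE(f):=\frac1{4\pi^2}\int_{\R^3}|Ef|^4\,dx-\frac12\|f\|^2_{L^2(S^2)} .
\]
The gradient and the Hessian of $\cE$ are
\begin{equation}\label{gradient}
\cE'(f)=\pi^{-2}E^*\cN(u)-f,\qquad \cE''(f)g=\pi^{-2}E^*\big(2|u|^2Eg+u^2\overline{Eg}\big)-g .
\end{equation}
The operator $\cE''(f)+I$ is compact, as one sees by approximating $u$ in $L^4$ with bounded functions of compact support.

The group $G$ acts on $L^2(S^2)$ by orthogonal maps in such a way that $E$ is equivariant. We denote the fixed-point space of this action by $\cH$. Since $\cE'$ maps $\cH$ to itself, a critical point of $\cE$ in $\cH$ is a critical point in $L^2(S^2)$.

\begin{definition}
A critical point $f\in\cH$ is non-degenerate if $\cE''(f)$ has trivial kernel in $\cH$.
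\end{definition}

The next lemma concerns the radially symmetric solution, with no symmetry restriction. It is the computation behind the local maximality of constants \cite{CS1}.

\begin{lemma}\label{lem-radial}
The function $f=1$ is a critical point of $\cE$, so that
\begin{equation}\label{W-equation}
W*W^3=\pi^2W .
\end{equation}
The kernel of $\cE''(1)$ consists of the functions $g$ such that $Eg=ib_0W+\mathbf b\cdot\nabla W$ with $b_0\in\R$ and $\mathbf b\in\R^3$.
\end{lemma}

\begin{proof}
The operator $\pi^{-2}E^*W^2E$ acts on spherical harmonics of degree $\ell$ as multiplication by
\[
\tau_\ell=\frac4\pi\int_0^\infty\sin^2r\;j_\ell(r)^2\,dr=\frac1\pi\int_\R(1-\cos2r)\,j_\ell(r)^2\,dr .
\]
We have $j_\ell(r)=\frac12(-i)^\ell\int_{-1}^1P_\ell(t)e^{irt}dt$, where $P_\ell$ is the Legendre polynomial. Plancherel's theorem gives $\int_\R j_\ell^2\,dr=\pi/(2\ell+1)$. It also gives $\int_\R e^{2ir}j_\ell^2\,dr=0$, because the spectra of $e^{ir}j_\ell$ and $e^{-ir}j_\ell$ meet in a single point. Thus
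\[
\tau_\ell=\frac1{2\ell+1},
\]
and $\tau_0=1$ means that $\cE'(1)=0$.

By (\ref{gradient}), the Hessian in degree $\ell$ equals $3\tau_\ell-1$ on functions with real $Eg$, and $\tau_\ell-1$ on functions with imaginary $Eg$. The first number vanishes only for $\ell=1$, and the second only for $\ell=0$.
\end{proof}

We also need the regularity of critical points. A result of this kind was proved in \cite{CS2}, and we include a short argument.

\begin{lemma}\label{lem-smooth}
Every critical point $f\in L^2(S^2)$ of $\cE$ belongs to $C^\infty(S^2)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection to spherical harmonics of degree larger than $\ell_0$. By compactness, we can choose $\ell_0$ so that $\|\Pi(\cE''(f)+I)\|<1$. The implicit function theorem, applied to $\Pi\cE'(g)=0$, shows that for all critical points $g$ near $f$ the part $\Pi g$ is a smooth function of $(I-\Pi)g$. We use this for $g=f\circ R$, where $R\in SO(3)$ is near the identity. The finite-dimensional part $(I-\Pi)(f\circ R)=((I-\Pi)f)\circ R$ is smooth in $R$. Hence $R\mapsto f\circ R$ is smooth with values in $L^2(S^2)$, and $f$ lies in all Sobolev spaces.
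\end{proof}

\section{Bifurcations from large eigenvalues}

We show here that $K_{N,a}$ converges to $K_\infty$ in the operator norm. This requires estimates that are uniform over all the resonant blocks.

\subsection{Uniform bounds on the radial eigenfunctions}

With $\lambda=4n+2\ell+3$, we define
\begin{equation}\label{e-def}
e_{n,\ell}(r):=\frac{\sqrt\pi}{2}\,\lambda^{-1/4}R_{n,\ell}\big(r/\sqrt\lambda\big),\qquad \|e_{n,\ell}\|^2_{L^2_r}=\frac\pi4\lambda .
\end{equation}

\begin{lemma}\label{lem-e}
For all $n$ and $\ell$, we have $\|e_{n,\ell}\|^4_{L^4_r}\lesssim(1+\ell)^{-1/5}$. For fixed $\ell$, we have $e_{n,\ell}\to j_\ell$ in $L^4_r$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $b:=\sqrt{\ell(\ell+1)}$. The function $w:=re_{n,\ell}$ solves
\[
w''+qw=0,\qquad q(r):=1-\frac{b^2}{r^2}-\frac{r^2}{\lambda^2},
\]
and $\|e_{n,\ell}\|^4_{L^4_r}=\int_0^\infty w^4r^{-2}dr$. Multiplying the equation by $w$ and integrating, we get $\int r^2w^2dr\le\lambda^2\int w^2dr$. The Cauchy--Schwarz inequality and (\ref{e-def}) then give $\int rw^2dr\le\frac\pi4\lambda^2$. The function $h:=(w')^2+qw^2$ satisfies $h'=q'w^2$, $h(0)=w'(0)^2$ and $h(\infty)=0$. Therefore
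\begin{equation}\label{h-bound}
h(r)+\int_r^\infty\frac{2b^2}{t^3}\,w^2\,dt=\frac2{\lambda^2}\int_r^\infty t\,w^2\,dt\le\frac\pi2,\qquad r\ge0 .
\end{equation}

The maximum of $|w'|$ is attained at $r=0$ or at a point where $qw=0$. In both cases $(w')^2=h$ at this point. Hence
\begin{equation}\label{lipschitz}
|w'(r)|\le\sqrt{\pi/2},\qquad |w(r)|\le\sqrt{\pi/2}\;r .
\end{equation}
Next we claim that, for all $R>0$,
\begin{equation}\label{morrey}
b^2\int_0^Rw^2\,dr\le\frac\pi4R^3,\qquad \int_0^Rw^2\,dr\le2\pi R .
\end{equation}
The first bound follows from (\ref{h-bound}) at $r=0$. The second follows from (\ref{e-def}) if $R\ge\lambda/2$. If $R<\lambda/2$, the part of the integral with $r\le2b$ is at most $\pi R$ by the first bound. On the remaining part $q\ge1/2$, so that $w^2\le2h\le\pi$.

By (\ref{lipschitz}), we have $|w|\ge|w(r)|/2$ on the interval $[r,r+|w(r)|/3]$, which is contained in $[0,2r]$. Thus (\ref{morrey}) implies $|w(r)|^3\lesssim r$. Summing over dyadic intervals and using (\ref{morrey}) again, we obtain
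\begin{equation}\label{tail}
\int_R^\infty w^4r^{-2}\,dr\lesssim R^{-1/3}.
\end{equation}
On the other hand, $\int_0^Rw^4r^{-2}dr\le\frac\pi2\int_0^Rw^2dr\lesssim R^3(1+\ell)^{-2}$ for $R\ge1$. The choice $R=(1+\ell)^{3/5}$ proves the first assertion.

The Mehler--Heine formula \cite[Theorem 8.1.3]{Szego} states that
\[
n^{-\gamma}L_n^{(\gamma)}(t/n)\to t^{-\gamma/2}J_\gamma(2\sqrt t)\quad\text{as }n\to\infty,
\]
uniformly for bounded $t$. We insert it in (\ref{laguerre}) with $\gamma=\ell+1/2$ and use $n!/\Gamma(n+\gamma+1)\sim n^{-\gamma}$. This gives
\[
e_{n,\ell}(r)\to\sqrt{\frac{\pi}{2r}}\,J_{\ell+1/2}(r)=j_\ell(r)
\]
uniformly on bounded intervals. Together with (\ref{tail}), it proves the second assertion.
\end{proof}

\begin{proposition}\label{prop-convergence}
The operator $K_\infty:Y^{4/3}\to Y^4$ is compact. In the norm of operators from $Y^{4/3}$ to $Y^4$, we have
\begin{equation}\label{convergence}
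\lim_{N\to\infty}\|T_{\mu_N}-K_\infty\|=0,\qquad \sum_{\nu\ne\mu_N}\frac{\|T_\nu\|}{|\mu-\nu|}\lesssim\log N ,
\end{equation}
where the second bound holds for $N\ge2$ and $0<a\le1$.
\end{proposition}

\begin{proof}
Lemma \ref{lem-e} implies $\|j_\ell\|^2_{L^4_r}\lesssim(1+\ell)^{-1/10}$. By (\ref{diagonal}), $K_\infty$ is a norm limit of operators of finite rank, so it is compact.

The operator $T_\nu$ vanishes in the block $(\ell,m)$ unless $\nu=\lambda-\Omega m$ for some $n$. In that case, we put
\[
\tilde e(r):=t^{1/2}e_{n,\ell}(tr),\qquad t:=\sqrt\lambda/k .
\]
This function is a multiple of $R_{n,\ell}(r/k)$, and $\|\tilde e\|^2_{L^2_r}=\frac\pi4k^2$. Hence the block of $T_\nu$ equals $\frac4\pi\langle\tilde e,\cdot\rangle_{L^2_r}\,\tilde e$. By Lemma \ref{lem-e} and (\ref{nu-lambda}), its norm is
\begin{equation}\label{block-norm}
\frac4\pi\|\tilde e\|^2_{L^4_r}=\frac4\pi\,t^{-1/2}\|e_{n,\ell}\|^2_{L^4_r}\lesssim\Big(\frac{\mu_N}{\nu}\Big)^{1/4}(1+\ell)^{-1/10}.
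\end{equation}

Let $\nu=\mu_N$. In a fixed block we have $n\to\infty$ and $t\to1$ as $N\to\infty$, so that $\tilde e\to j_\ell$ in $L^4_r$. The blocks of $T_{\mu_N}$ and $K_\infty$ with large $\ell$ are uniformly small. The first part of (\ref{convergence}) now follows from (\ref{diagonal}).

For the second part, (\ref{diagonal}) and (\ref{block-norm}) give $\|T_\nu\|\lesssim(\mu_N/\nu)^{1/4}$. Recall that $\nu\in\mu_N+4\Z$ and $\nu\ge3$. The terms with $\nu\le\mu_N/2$ or $\nu\ge2\mu_N$ contribute $\cO(1)$ to the sum, and the others contribute $\cO(\log N)$.
\end{proof}

\subsection{Branches of stationary states}

\begin{proposition}\label{prop-branch}
Let $f_*\in\cH$ be a nonzero non-degenerate critical point of $\cE$, and let $u_*:=Ef_*$. For every ball $B\subset\R^3$, $s\in\N$ and $\varepsilon>0$, there are $a_0$, $C$, $N_0$ such that items (i) and (ii) of Theorem \ref{main} hold with solutions of the form (\ref{scaling}), where
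\begin{equation}\label{local-close}
\|u-u_*\|_{C^s(B)}<\varepsilon .
\end{equation}
The linearization of (\ref{stat}) at each of these solutions is invertible from $X\cap\Fix(G)$ to $L^2(\R^3)\cap\Fix(G)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-smooth} and the bound on $\|j_\ell\|_{L^4_r}$, we have $u_*\in Y^4$. The operator $I-K_\infty\cN'(u_*)$ on $Y^4$ is a compact perturbation of the identity. If $v$ is in its kernel, then $v=Eg$ with $g:=\pi^{-2}E^*\cN'(u_*)v\in\cH$, and $\cE''(f_*)g=0$. Hence $v=0$ and the operator is invertible.

We apply the implicit function theorem to $u-K\cN(u)=0$, with the operator $K$ as the parameter. For $K$ near $K_\infty$, it gives a solution $u\in Y^4$ that depends smoothly on $K$ and equals $u_*$ for $K=K_\infty$. The operator $I-K\cN'(u)$ remains invertible. By Proposition \ref{prop-convergence}, $K_{N,a}$ is as close to $K_\infty$ as we wish for $N\ge N_0$ and $a^2\log N\le a_0^2$, if $N_0$ is large and $a_0$ is small. This solves (\ref{fixed}).

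Let $U$ be given by (\ref{scaling}). Then $\cN(U)\in L^{4/3}\subset H^{-1}$, and a comparison of the eigenfunction expansions shows that $U=\sigma(\mu-H_\Omega)^{-1}\cN(U)$. Thus $U\in H^1$, so that $\cN(U)\in L^2$ and $U\in X$. The same steps show that $U$ depends smoothly on $a$ in $X$. Since the domains of the positive integer powers of $H_0$ are algebras, $U$ is a Schwartz function. This proves (i).

With $F:=\cN(u)$, the orthogonality of the eigenspaces gives
\[
Q(U)=\frac{a^2}{k}\|u\|^2_{L^2}=a^2k\Big[\langle T_{\mu_N}F,F\rangle+\sum_{\nu\ne\mu_N}\frac{a^4}{(\mu-\nu)^2}\langle T_\nu F,F\rangle\Big].
\]
The first term in the bracket is close to $\langle K_\infty\cN(u_*),\cN(u_*)\rangle=\|u_*\|^4_{L^4}>0$. The sum is non-negative, and it is bounded by (\ref{convergence}). This proves the bounds in (ii). The mass is continuous in $a$ and tends to zero with $a$, and at the other end of the family it is of order $\sqrt N/\log N$. Therefore any given mass is attained for large $N$.

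The function $u$ solves
\[
-\Delta u+k^{-4}|x|^2u+i\Omega k^{-2}\partial_\theta u+\sigma a^2|u|^2u=\mu k^{-2}u
\]
and is bounded in $L^4$, uniformly in $N$ and $a$. Interior elliptic estimates give uniform bounds in $W^{2,4/3}_{\rm loc}\subset L^{12}_{\rm loc}$, then in $W^{2,4}_{\rm loc}$, and then in $C^{s+1}_{\rm loc}$. Since $\|u-u_*\|_{L^4}$ is small, (\ref{local-close}) follows by interpolation.

Finally, the linearization of (\ref{stat}) is a compact perturbation of $H_\Omega-\mu$, so it is a Fredholm operator of index zero. An element of its kernel is a Schwartz function. After rescaling, it lies in $Y^4$ and is annihilated by $I-K_{N,a}\cN'(u)$. Hence it is zero.
\end{proof}

\begin{remark}
Proposition \ref{prop-branch} reduces items (i)--(iii) of Theorem \ref{main} to finding a non-degenerate critical point $f_*$ such that $Ef_*$ has the required vortex link.
\end{remark}

\section{Multi-peak solutions of the limiting problem}

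\subsection{Configurations of peaks}

Consider two quadrants in adjacent mirror planes,
\[
\Sigma_0:=\{\theta=0,\ \rho>0,\ z>0\},\qquad \Sigma_1:=\{\theta=\tfrac{\pi}{2m_0},\ \rho>0,\ z>0\}.
\]
A \emph{configuration} consists of $M$ points in $\Sigma_0\cup\Sigma_1$, called sources, and an observation point $P_0\in\R^3$. The quadrant of each source is kept fixed, and the coordinates of the sources are collected in
\[
\mathbf p=(\rho_1,z_1,\dots,\rho_M,z_M)\in\R^{2M}.
\]
The rotations by multiples of $\pi/m_0$ and the reflection in $z$ produce $4m_0$ points from each source. We call all these points \emph{peaks} and denote them by $P_\alpha=P_\alpha(\mathbf p)$, $1\le\alpha\le4m_0M$. They depend linearly on $\mathbf p$. The peak $P_\alpha$ lies in a mirror plane at an angle $\theta_\alpha$, and we set
\[
c_\alpha:=e^{im_0\theta_\alpha},\qquad \epsilon_{\alpha\beta}:=\re(c_\alpha\bar c_\beta)=\cos m_0(\theta_\alpha-\theta_\beta)\in\{0,\pm1\}.
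\]
Note that $c_\alpha=1$ on $\Sigma_0$ and $c_\alpha=i$ on $\Sigma_1$. We regard the distances
\[
D_{\alpha\beta}:=|P_\alpha-P_\beta|\quad(\alpha\ne\beta),\qquad D_{0\alpha}:=|P_0-P_\alpha|
\]
as functions of $(\mathbf p,P_0)$.

\begin{definition}
A configuration is non-resonant if all its points are distinct, and every linear relation with integer coefficients among its distances $D_{\alpha\beta}$, $D_{0\alpha}$ holds identically in $(\mathbf p,P_0)$.
\end{definition}

The distances are real-analytic on the connected open set of configurations with distinct points. Hence almost every configuration is non-resonant.

We dilate a configuration by a large factor $\Lambda$ and allow displacements $y\in\R^{2M}$ with $|y|\le1$:
\begin{equation}\label{ansatz}
x_\alpha:=P_\alpha(\Lambda\mathbf p+y),\qquad f_y(\omega):=\sum_\alpha c_\alpha e^{-ix_\alpha\cdot\omega}.
\end{equation}
Then $f_y\in\cH$ and $Ef_y=\sum_\alpha c_\alpha W_\alpha$, where $W_\alpha:=W(\cdot-x_\alpha)$. The interaction of the peaks will be described by the following sum over unordered pairs:
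\begin{equation}\label{F-Lambda}
F_\Lambda(y):=\Lambda\sum_{\alpha<\beta}\epsilon_{\alpha\beta}W(x_\alpha-x_\beta).
\end{equation}
The next lemma shows that the single parameter $\Lambda$ suffices to lock the peaks and to prescribe their phases at the observation point.

\begin{lemma}\label{lem-kronecker}
Fix a non-resonant configuration and arbitrary numbers $\vartheta_\alpha\in\R$. There is a sequence $\Lambda\to\infty$ along which $\Lambda D_{0\alpha}\to\vartheta_\alpha$ modulo $2\pi$ for all $\alpha$, and $F_\Lambda$ converges in $C^2(\{|y|\le1\})$ to a function $F$ such that $F'(0)=0$ and $F''(0)$ is negative definite.
\end{lemma}

\begin{proof}
If $P_\alpha$ and $P_\beta$ come from the sources $i$ and $j$, then
\begin{equation}\label{distance}
D_{\alpha\beta}^2=\rho_i^2+\rho_j^2-2\rho_i\rho_j\cos(\theta_\alpha-\theta_\beta)+(z_i\pm z_j)^2 .
\end{equation}
The function $D_{\alpha\beta}$ determines $\cos(\theta_\alpha-\theta_\beta)$, and hence it determines $\epsilon_{\alpha\beta}$.

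We call a pair \emph{horizontal} if both peaks come from the same source $j$ and have the same height. For such a pair, $D_{\alpha\beta}=d_{\alpha\beta}\rho_j$ with a constant $d_{\alpha\beta}>0$. Define
\[
\chi(t):=\sum\epsilon_{\alpha\beta}\,\frac{\sin(d_{\alpha\beta}t)}{d_{\alpha\beta}},
\]
where the sum runs over the horizontal pairs of one source. This function is the same for all sources. It is almost periodic, so it has a local maximum at some $t_*\in\R$. Thus $\chi'(t_*)=0$ and $\chi''(t_*)\le0$.

Every other distance, including $D_{0\alpha}$, is either $2z_j$ or the square root of a non-negative quadratic form of rank at least two. Such a form is irreducible over $\R$. Two of these forms are proportional only if they are equal, as one sees from the variables they contain and from the coefficient of $z_j^2$. Square roots of non-proportional irreducible polynomials, together with $1$, are linearly independent over the field of rational functions. Consequently, the functions $\rho_j$, the functions $D_{0\alpha}$, and the distinct functions among the non-horizontal $D_{\alpha\beta}$ are linearly independent over $\R$. There is therefore a linear functional $\Theta$ on their span with
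\[
\Theta(\rho_j)=t_*,\qquad\Theta(D_{0\alpha})=\vartheta_\alpha,\qquad\Theta(D_{\alpha\beta})=\frac\pi2\epsilon_{\alpha\beta}\ \text{ for non-horizontal pairs}.
\]

By non-resonance, every integer relation among the values of the distances is also satisfied by the numbers $\Theta(D)$. Kronecker's theorem then gives a sequence $\Lambda\to\infty$ such that $\Lambda D\to\Theta(D)$ modulo $2\pi$ for all the distances $D$.

By homogeneity, $|x_\alpha-x_\beta|=\Lambda D_{\alpha\beta}+\nabla D_{\alpha\beta}\cdot y+\cO(\Lambda^{-1})$ in $C^2$, where the gradient is taken in $\mathbf p$. Hence $F_\Lambda$ converges in $C^2$ to
\[
F(y)=\sum_{\text{non-horizontal}}\frac{\epsilon_{\alpha\beta}^2}{D_{\alpha\beta}}\cos(\nabla D_{\alpha\beta}\cdot y)+\sum_{j=1}^M\frac{\chi(t_*+\nabla\rho_j\cdot y)}{\rho_j}.
\]
Each term has a critical point at $y=0$ with a non-positive Hessian. For each $j$, the first sum contains the distances $2z_j$ and $2(\rho_j^2+z_j^2)^{1/2}$, both with $\epsilon_{\alpha\beta}^2=1$. Their gradients span $\R^{2M}$, so $F''(0)$ is negative definite.
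\end{proof}

\subsection{Interaction integrals}

The function $W$ and all its derivatives are $\cO((1+|x|)^{-1})$. Because of this slow decay, the overlap of the tails is of the same order as the interaction (\ref{F-Lambda}). We show that its leading part does not depend on $y$.

In the next lemma the index $0$ is also allowed, with $W_0:=W(\cdot-\Lambda P_0-\xi)$ and $\xi$ in a bounded set. Thus every $W_\alpha$ is centered at $\Lambda P_\alpha+\xi_\alpha$ with a bounded $\xi_\alpha$. Let $w_\alpha(x):=(1+|x-\Lambda P_\alpha|)^{-1}$, so that $W_\alpha$ and its derivatives are $\cO(w_\alpha)$.

\begin{lemma}\label{lem-overlap}
Assume that the points $P_\alpha$ are distinct.
\begin{itemize}
\item[(a)] We have $\|w_\alpha w_\beta\|_{L^2}\lesssim\Lambda^{-1/2}$ unless $\alpha=\beta$, and $\|w_\alpha w_\beta w_\gamma\|_{L^{4/3}}\lesssim\Lambda^{-3/4}$ unless $\alpha=\beta=\gamma$.
\item[(b)] If no index occurs more than twice among $\alpha_1,\dots,\alpha_4$, then
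\[
\Lambda\int_{\R^3}W_{\alpha_1}W_{\alpha_2}W_{\alpha_3}W_{\alpha_4}\,dx
\]
converges as $\Lambda\to\infty$ to a constant, in $C^2$ with respect to the displacements $\xi_\alpha$. The constant is zero if some index occurs only once.
\end{itemize}
\end{lemma}

\begin{proof}
We substitute $x=\Lambda P$ and use $w_\alpha\le\Lambda^{-1}|P-P_\alpha|^{-1}$. The integrals in (a) become at most $\Lambda^{-1}$ times integrals with local singularities of order at most $8/3$ and decay of order $4$ at infinity. These converge, which proves (a).

The same substitution shows that the expression in (b) is bounded together with all its derivatives. It is therefore enough to find the limit for fixed displacements. The regions $|P-P_\alpha|<\delta$ and $|P|>1/\delta$ contribute $\cO(\delta)$, uniformly in $\Lambda$. On the remaining compact set, the integrand differs by $o(1)$ from
\[
\prod_{i=1}^4\frac{\sin\varphi_{\alpha_i}(P)}{|P-P_{\alpha_i}|},\qquad \varphi_\alpha(P):=\Lambda|P-P_\alpha|-\xi_\alpha\cdot\frac{P-P_\alpha}{|P-P_\alpha|}.
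\]
The product of the sines is a linear combination of exponentials $\exp(i\sum_\alpha n_\alpha\varphi_\alpha)$, where the integer $n_\alpha$ has the parity of the multiplicity of $\alpha$.

If some $n_\alpha$ is nonzero, then $\sum_\alpha n_\alpha|P-P_\alpha|$ is real-analytic and non-constant on the complement of the points $P_\alpha$. Its gradient vanishes only on a null set, and the corresponding integral tends to zero by the Riemann--Lebesgue lemma. The term with all $n_\alpha=0$ does not depend on the displacements. It is absent if some index occurs only once.
\end{proof}

\subsection{Lyapunov--Schmidt reduction}

Let $Z_y\subset\cH$ be the span of the derivatives $\partial_if_y:=\partial f_y/\partial y_i$. The derivatives of $f_y$ of any order are bounded uniformly in $\Lambda$. The Gram matrix of the $\partial_if_y$ tends to $\frac{4m_0}3I$ as $\Lambda\to\infty$. By Lemma \ref{lem-radial},
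\[
\cE'(f_y)=\pi^{-2}E^*\Big[\cN\Big(\sum_\alpha c_\alpha W_\alpha\Big)-\sum_\alpha c_\alpha W_\alpha^3\Big].
\]
Only mixed products remain in the bracket. Hence (\ref{ST}) and Lemma \ref{lem-overlap}(a) give
\begin{equation}\label{residual}
\|\partial_y^{\,l}\cE'(f_y)\|_{L^2(S^2)}\lesssim\Lambda^{-3/4}\qquad\text{for every multi-index }l .
\end{equation}

\begin{lemma}\label{lem-inverse}
Let $\Pi_y$ be the orthogonal projection of $\cH$ to $Z_y^\perp$. For large $\Lambda$, the operator $\Pi_y\cE''(f_y)$ is invertible on $Z_y^\perp$, with a bound on the inverse that is uniform in $\Lambda$ and $|y|\le1$.
\end{lemma}

\begin{proof}
The operator is self-adjoint. If the assertion fails, there is a sequence $\Lambda\to\infty$, with points $y$ and unit vectors $v\in Z_y^\perp$, such that $\Pi_y\cE''(f_y)v\to0$. By (\ref{residual}) we have $\cE''(f_y)\partial_if_y\to0$, and therefore $\cE''(f_y)v\to0$.

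Let $S_\alpha$ be the multiplication by $c_\alpha e^{-ix_\alpha\cdot\omega}$, and let $A:=\cE''(1)+I$, which is compact. By (\ref{gradient}), (\ref{ST}) and Lemma \ref{lem-overlap}(a),
\begin{equation}\label{splitting}
\cE''(f_y)=-I+\sum_\alpha S_\alpha AS_\alpha^{-1}+\cO(\Lambda^{-1/2})
\end{equation}
in the operator norm. Passing to a subsequence, we may assume that $S_\alpha^{-1}v$ converges weakly to some $g_\alpha$, for each $\alpha$. Then $AS_\alpha^{-1}v\to Ag_\alpha$ strongly. The operators $S_\alpha^{-1}S_\beta$ with $\alpha\ne\beta$ tend weakly to zero. Applying $S_\alpha^{-1}$ to (\ref{splitting}), we find $\cE''(1)g_\alpha=0$. By Lemma \ref{lem-radial},
\[
Eg_\alpha=ib_0W+\mathbf b\cdot\nabla W .
\]

The function $Eg_\alpha$ is the pointwise limit of $\bar c_\alpha(Ev)(x_\alpha+\cdot)$. By (\ref{mirror}), it turns into its complex conjugate under the reflection in the mirror plane of $P_\alpha$. Hence $b_0=0$ and $\mathbf b$ is parallel to this plane. Since $v\in\cH$, the $4m_0$ peaks of one source contribute equally to $\langle v,\partial_if_y\rangle$. The condition $v\perp Z_y$ thus implies that $g_\alpha$ is orthogonal to both translation modes in the mirror plane, so $\mathbf b=0$.

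We have shown that $g_\alpha=0$ for all $\alpha$. Now (\ref{splitting}) gives $v\to0$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop-peaks}
Fix a non-resonant configuration and numbers $\vartheta_\alpha\in\R$. For all large $\Lambda$ in the sequence of Lemma \ref{lem-kronecker}, the functional $\cE$ has a nonzero non-degenerate critical point $f_\Lambda^*\in\cH$ such that
\begin{equation}\label{far-field}
\Lambda\,(Ef^*_\Lambda)(\Lambda P_0+\xi)\ \longrightarrow\ \sum_\alpha\frac{c_\alpha}{D_{0\alpha}}\sin(\vartheta_\alpha+\mathbf n_\alpha\cdot\xi),\qquad \mathbf n_\alpha:=\frac{P_0-P_\alpha}{D_{0\alpha}},
\end{equation}
in $C^\infty_{\rm loc}(\R^3)$ as $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Consider the system
\begin{equation}\label{bordered}
\cE'(f_y+v)=\sum_i\gamma_i\,\partial_if_y,\qquad \langle v,\partial_if_y\rangle=0,\quad 1\le i\le 2M,
\end{equation}
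for $(v,\gamma)\in\cH\times\R^{2M}$. Its linearization at $(0,0)$ is uniformly invertible by Lemma \ref{lem-inverse}, and the derivatives of $\cE$ are bounded on bounded sets. The contraction principle and (\ref{residual}) give a solution $(v_y,\gamma_y)$ of size $\cO(\Lambda^{-3/4})$, which is smooth in $y$. Differentiating (\ref{bordered}) and using (\ref{residual}) again, we find that its derivatives in $y$ are also $\cO(\Lambda^{-3/4})$. Consequently, the reduced function satisfies
\[
\mathcal R(y):=\cE(f_y+v_y)=\cE(f_y)+\int_0^1\langle\cE'(f_y+tv_y),v_y\rangle\,dt=\cE(f_y)+\cO(\Lambda^{-3/2})
\]
in $C^2$.

We now expand $\cE(f_y)$. The terms that involve a single peak are constant. The mixed terms of $-\frac12\|f_y\|^2$ add up to $-\Lambda^{-1}F_\Lambda(y)$. By (\ref{W-equation}), the quartic terms with exactly three equal indices add up to
\[
\frac1{4\pi^2}\sum_{\alpha\ne\beta}4\epsilon_{\alpha\beta}\int_{\R^3} W_\alpha^3W_\beta\,dx=2\Lambda^{-1}F_\Lambda(y).
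\]
All other quartic terms are covered by Lemma \ref{lem-overlap}(b). Thus
\[
\Lambda\,\mathcal R(y)=C_\Lambda+F_\Lambda(y)+o(1)\quad\text{in }C^2,
\]
where $C_\Lambda$ does not depend on $y$. By Lemma \ref{lem-kronecker}, $\mathcal R$ has a non-degenerate critical point $y_\Lambda$, and $y_\Lambda\to0$. From now on $y=y_\Lambda$, and we set $f_\Lambda^*:=f_y+v_y$. Its squared norm tends to $4m_0M$, so it is nonzero.

Let $\zeta_i:=\partial_i(f_y+v_y)$. We have $0=\partial_i\mathcal R=\sum_l\gamma_l\langle\partial_lf_y,\zeta_i\rangle$, and the matrix in this formula is close to the Gram matrix. Hence $\gamma=0$ and $f_\Lambda^*$ is a critical point of $\cE$.

Suppose that $\cE''(f_\Lambda^*)g=0$ with $g\in\cH$, and write $g=\sum_it_i\zeta_i+g^\perp$ with $g^\perp\in Z_y^\perp$. Differentiation of (\ref{bordered}) shows that $\cE''(f_\Lambda^*)\zeta_i\in Z_y$. Therefore $\Pi_y\cE''(f_\Lambda^*)g^\perp=0$, and $g^\perp=0$ by Lemma \ref{lem-inverse} and the smallness of $v_y$. Since $\partial_i\partial_l\mathcal R=\langle\cE''(f_\Lambda^*)\zeta_i,\zeta_l\rangle$, it follows that $\mathcal R''(y)t=0$ and $t=0$. Thus $f_\Lambda^*$ is non-degenerate.

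It remains to prove (\ref{far-field}). The bound on $v_y$ is too weak to be used directly, so we insert it in the equation. Let $u:=Ef^*_\Lambda$ and $u_y:=Ef_y$. By (\ref{Kinfty}),
\[
u(\Lambda P_0+\xi)=\pi^{-2}\int_{\R^3}W_0\,\cN(u)\,dx .
\]
We have $|\cN(u)-\cN(u_y)|\lesssim|u_y|^2|Ev_y|+|Ev_y|^3$. By (\ref{ST}) and Lemma \ref{lem-overlap}(a), the replacement of $u$ with $u_y$ in the integral causes an error of at most a constant times
\[
\|W_0|u_y|^2\|_{L^{4/3}}\|Ev_y\|_{L^4}+\|W\|_{L^4}\|Ev_y\|^3_{L^4}\lesssim\Lambda^{-3/2}.
\]
The mixed terms of $\cN(u_y)$ contribute $o(\Lambda^{-1})$ by Lemma \ref{lem-overlap}(b), because the index $0$ occurs only once. The other terms are evaluated by (\ref{W-equation}). We obtain
\[
u(\Lambda P_0+\xi)=\sum_\alpha c_\alpha W(\Lambda P_0+\xi-x_\alpha)+o(\Lambda^{-1}),
\]
uniformly for bounded $\xi$. Since $y_\Lambda\to0$, we have $|\Lambda P_0+\xi-x_\alpha|=\Lambda D_{0\alpha}+\mathbf n_\alpha\cdot\xi+o(1)$. This gives (\ref{far-field}) with locally uniform convergence. Both sides solve the Helmholtz equation, so all derivatives converge as well.
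\end{proof}

\section{Vortex links of the bifurcating solutions}

\subsection{Knotted solutions of the Helmholtz equation}

The two lemmas of this subsection are linear, and they follow the scheme of \cite{EHP}. We give the proofs because we need plane waves with restricted directions.

\begin{lemma}\label{lem-local}
Every real-analytic link is a vortex link of a complex-valued solution $\psi$ of $\Delta\psi+\psi=0$, defined in a neighborhood of the link.
\end{lemma}

\begin{proof}
Choose two real-analytic normal vector fields along the link that are linearly independent at every point. They span two narrow real-analytic ribbons, which meet transversally along the link. By the Cauchy--Kovalevskaya theorem, there are real solutions $\psi_1$ and $\psi_2$ near the link such that $\psi_j$ vanishes on the $j$-th ribbon and has unit normal derivative there. Then $\nabla\psi_1\times\nabla\psi_2\ne0$ on the link. We set $\psi=\psi_1\pm i\psi_2$ and choose the sign near each component according to its orientation.
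\end{proof}

\begin{lemma}\label{lem-runge}
Let $\cT$ be a closed tubular neighborhood of a link, let $O\subset S^2$ be open and nonempty, and let $s\in\N$. Every real solution $\psi$ of $\Delta\psi+\psi=0$ in a neighborhood of $\cT$ is a limit in $C^s(\cT)$ of finite sums
\[
\sum_jA_j\sin(\phi_j+\mathbf n_j\cdot\xi),\qquad A_j,\phi_j\in\R,\quad\mathbf n_j\in O .
\]
\end{lemma}

\begin{proof}
A continuous functional on $C^s(\cT)$ that annihilates all such sums defines a distribution $\eta$ supported in $\cT$. Its Fourier transform is real-analytic and vanishes on $O$, so it vanishes on $S^2$. The potential
\[
v:=\frac{e^{i|x|}}{4\pi|x|}*\eta,\qquad -(\Delta+1)v=\eta,
\]
is therefore $\cO(|x|^{-2})$ at infinity. By Rellich's lemma, $v$ vanishes near infinity. It is real-analytic on the connected set $\R^3\setminus\cT$, so it is supported in $\cT$. Hence $\eta(\psi)=-v(\Delta\psi+\psi)=0$, and the Hahn--Banach theorem completes the proof.
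\end{proof}

\subsection{Interference of the tails}

We can now show that the solvability condition puts no restriction on the local shape of a solution.

\begin{proposition}\label{prop-universal}
Let $\cT$ be a closed tubular neighborhood of a link, and let $\psi$ be a complex-valued solution of $\Delta\psi+\psi=0$ in a neighborhood of $\cT$. For every $s\in\N$ and $\varepsilon>0$, there are a nonzero non-degenerate critical point $f_*\in\cH$ of $\cE$, a point $x_0\in\R^3$ and a constant $c>0$ such that
\[
\|c\,(Ef_*)(x_0+\cdot)-\psi\|_{C^s(\cT)}<\varepsilon .
\]
\end{proposition}

\begin{proof}
Fix $P_0$ outside all mirror planes. The directions $(P_0-P)/|P_0-P|$ with $P\in\Sigma_0$ fill an open subset of $S^2$, and the same is true for $\Sigma_1$. We apply Lemma \ref{lem-runge} to $\re\psi$ with the first set and to $\im\psi$ with the second. This gives sources $P_j\in\Sigma_0\cup\Sigma_1$ and real numbers $A_j$, $\phi_j$ such that
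\[
\psi_0(\xi):=\sum_jc_jA_j\sin(\phi_j+\mathbf n_j\cdot\xi)
\]
is within $\varepsilon/3$ of $\psi$ in $C^s(\cT)$. Here $c_j\in\{1,i\}$ and $\mathbf n_j$ are the coefficient and the direction that belong to the peak $P_j$ in (\ref{far-field}).

The amplitudes in (\ref{far-field}) are not free, and each source brings its images with it. To deal with both facts, we list every source twice. Each peak then has a twin at the same position, and we use the identity
\[
\sin(t+\delta)+\sin(t-\delta)=2\cos\delta\,\sin t .
\]
Choose $\kappa>0$ so small that there are $\delta_j\in\R$ with $2\cos\delta_j=\kappa A_jD_{0j}$. To the two copies of the source $P_j$ we assign the phases $\vartheta=\phi_j\pm\delta_j$. To every other pair of twins we assign the phases $0$ and $\pi$, so that their contributions cancel. The right-hand side of (\ref{far-field}) is then exactly $\kappa\psi_0$.

For fixed phases, this right-hand side depends continuously on the configuration, with values in $C^s(\cT)$. We pass to a nearby non-resonant configuration, for which it is within $\kappa\varepsilon/3$ of $\kappa\psi_0$. Proposition \ref{prop-peaks} with a sufficiently large $\Lambda$ gives the assertion with $f_*=f_\Lambda^*$, $x_0=\Lambda P_0$ and $c=\Lambda/\kappa$.
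\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first prove (i)--(iii). After a diffeomorphism that is arbitrarily close to the identity in $C^{s+1}$, we may assume that $\cL$ is real-analytic. Let $\psi$ be given by Lemma \ref{lem-local}. Let $\cT$ be a closed tubular neighborhood of $\cL$ on which $\psi$ has no other zeros and $\nabla\re\psi\times\nabla\im\psi\ne0$. By the implicit function theorem, the zeros in $\cT$ of a function close to $\psi$ form a small normal graph over $\cL$. Hence there is $\varepsilon'>0$ such that every smooth function within $2\varepsilon'$ of $\psi$ in $C^{s+1}(\cT)$ has a vortex link $\Phi(\cL)$ with $\|\Phi-\mathrm{id}\|_{C^s}<\varepsilon$.

Proposition \ref{prop-universal}, with $s+1$ and $\varepsilon'$, gives $f_*$, $x_0$ and $c$. We apply Proposition \ref{prop-branch} to $f_*$, with a ball that contains $x_0+\cT$, with $s+1$, and with the tolerance $\varepsilon'/c$. It yields the families in (i), the bounds in (ii), and
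\[
\|c\,u(x_0+\cdot)-\psi\|_{C^{s+1}(\cT)}<2\varepsilon' .
\]
Thus $x_0+\Phi(\cL)$ is a vortex link of $u$. Since $U(x)=ak\,u(kx)$ with $k=\sqrt{\mu_N}$, this proves (iii).

To prove (iv), fix a link $\cL$, an integer $j\ge1$ and a rational $\Omega_0\in(-2,2)$. By (i)--(iii), there is a compact arc of solutions with a vortex link isotopic to $\cL$, along which the mass passes from below $1/j$ to above $j$. By Proposition \ref{prop-branch}, the linearization in $\Fix(G)$ is invertible along the arc. The operator $\partial_\theta:X\to L^2$ is bounded, and (\ref{stat}) is $G$-equivariant for all $\Omega$. The implicit function theorem therefore continues the arc to all $\Omega$ near $\Omega_0$. By elliptic regularity, the new solutions are close to the old ones in $C^2_{\rm loc}$. They keep the vortex link, and their masses still cover $[1/j,j]$.

For each pair $(\cL,j)$ we have obtained an open set of frequencies that contains all rationals in $(-2,2)$. There are countably many isotopy types of links, so the intersection of these sets over all types and all $j$ is a dense $G_\delta$ set. This proves (iv) and completes the proof of Theorem \ref{main}. \qed

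\begin{remark}
For $\Omega=0$ we may take $m_0=1$. The maps (\ref{group}) are then symmetries of every potential $\omega_1^2x_1^2+\omega_2^2x_2^2+\omega_3^2x_3^2$. The argument for (iv) shows that each of the knotted states persists when the trap is made slightly anisotropic.
\end{remark}

\end{document}
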